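\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tpi}{2\pi\mathrm{i}}
\newcommand{\T}{^{\mathsf{T}}}

\title{A short proof of Papas's height bound for curves in $\mathcal{A}_g$}
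\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G. Papas proved a height bound for strongly exceptional points in Hodge generic $1$-parameter families of abelian varieties that degenerate with toric rank at least $2$. We give a short proof that needs no limit mixed Hodge structure, no arithmetic model of the degeneration, and no theorem on G-functions. The periods are written as residues, their relations at finite places follow from the local triviality of a line bundle, and one auxiliary polynomial gives the bound.

The proof also removes Papas's hypothesis at the finite places and gives the exponent $6g-4$.
\end{abstract}

\section{Introduction}

In \cite[Ch.~X]{And89}, Y. Andr\'e bounded the heights of fibers with many endomorphisms in a family of abelian varieties that degenerates to a torus. Our subject is G. Papas's extension of this bound to semiabelian degenerations.

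Let $S'$ be a smooth geometrically irreducible curve over a number field $K\subset\C$, let $s_0\in S'(K)$, and put $S=S'\setminus\{s_0\}$. Let $X\to S$ be an abelian scheme of relative dimension $g$, with connected N\'eron model $X'\to S'$. The family is \textbf{G-admissible} if its generic special Mumford--Tate group is $\Sp_{2g}$ and there is an exact sequence
\[
0\to T\to X'_{s_0}\to B\to 0
\]
in which $B$ is an abelian variety and $T$ is a torus of dimension $h\ge2$.

For $s\in S(\Qbar)$ write $X_s\sim\prod_jX_j^{n_j}$ over $\Qbar$, with the $X_j$ simple and pairwise non-isogenous. Put $D_j=\End^0(X_j)$ and let $e_j$ be the degree of its center. Papas calls $s$ \textbf{strongly exceptional} if:
\begin{enumerate}
\item[(i)] for some $j$, either $h>2\dim X_j/e_j$, or $D_j$ has Albert type IV and $h\ge2\dim X_j/e_j$;
\item[(ii)] for each finite place $v$, some $M_{n_j}(D_j)$ embeds neither in $M_{h+h_v}(\Q)$ nor in the endomorphism algebra of an isotypic factor of $B(v)$. Here $h_v$ and $B(v)$ are the toric rank and the abelian part of the reduction of $B$ at $v$.
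\end{enumerate}
We write $\hgt$ for a Weil height on $S'$, and also for the absolute logarithmic height of algebraic numbers and of projective points.

\begin{theorem}[{\cite[Theorem 1.2]{Pap}}]\label{papas}
If $X\to S$ is G-admissible, there are $C_1,C_2>0$ such that $\hgt(s)\le C_1[K(s):K]^{C_2}$ for every strongly exceptional $s\in S(\Qbar)$.
\end{theorem}

\subsection{Main result}

We reach Theorem \ref{papas} through a stronger statement, in which reductions play no part. The terminology is adapted from \cite{DO23}.

\begin{defn}
The fiber $X_s$ has \textbf{unlikely endomorphisms} if $\End^0(X_s)\ne\Q$ and, in case $h=2$, the algebra $\End^0(X_s)$ is neither $\Q\times\Q$ nor a real quadratic field.
\end{defn}

\begin{theorem}\label{main}
If $X\to S$ is G-admissible, there is $C_1>0$ such that
\[
\hgt(s)\le C_1[K(s):K]^{6g-4}
\]
for every $s\in S(\Qbar)$ whose fiber has unlikely endomorphisms.
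\end{theorem}

\begin{rmks}
1. The proof in \cite{Pap} obtains G-functions from the limit mixed Hodge structure, passes to a special cover of the curve, and imports archimedean relations from \cite{PapT}. It then rules out the finite places by Gabber's lemma and condition (ii), and concludes with the Andr\'e--Bombieri Hasse principle. We use none of these inputs.

2. Besides the basic properties of algebraic de Rham cohomology and of the Gauss--Manin connection, we quote Eisenstein's theorem on algebraic power series, Andr\'e's theorem on monodromy groups, and Siegel's lemma. Each is stated where it is used.
\end{rmks}

\subsection{Relation to earlier work}

C. Daw and M. Orr \cite{DO21} showed that bounds of this kind yield large Galois orbits, and hence cases of the Zilber--Pink conjecture. The applications of Theorem \ref{papas} in that direction are in \cite[\S7]{Pap}.

The overall strategy below is Andr\'e's \cite[Chs.~IX--X]{And89}. So are the use of residues to describe periods and the elimination of $\tpi$ between two period relations. The closest later work constructs relations at finite places. Daw and Orr \cite{DO23} do so for $h=g$ by formal and rigid uniformization. They obtain Theorem \ref{main} in that case, apart from the value of the exponent, and they anticipate an extension of their method to $h<g$. D. Urbanik \cite{Urb} interprets the residues through $p$-adic Hodge theory, allows $h<g$, and treats fibers with a CM factor. Later versions of \cite{PapT} build on his method. In place of these constructions we use Lemma \ref{finite}, which only needs that a line bundle is locally trivial and that an exact form has no residue. This is our main simplification.

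All these papers finish with the Hasse principle of \cite{Bom} and \cite[Ch.~VII]{And89}; see \cite{Orr} for an explicit form and \cite{Pap26} for the use of a recent variant. We argue directly instead, by Gel'fond's method, which P. D\`ebes \cite{Deb} applied to G-functions. The two estimates this needs are of known types, and we include proofs. Lemma \ref{denominators} is Galochkin's condition, known for Picard--Fuchs equations by \cite[Chs.~IV--V]{And89}; we read it off from the formula behind Katz's nilpotence theorem \cite{Kat}. Lemma \ref{zero} is a case of Shidlovsky's lemma, proved by a Wronskian count as in \cite{BB}.

\subsection{Outline of the paper}

In Section \ref{sec:periods} we construct a matrix $y$ of Laurent series whose complex values are periods. In Section \ref{sec:relations} we find one polynomial that vanishes at the values of $y$ at every place where $s$ is close to $s_0$. Section \ref{sec:estimates} contains the two estimates, and Section \ref{sec:heights} the proofs of the theorems.

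The letter $c$ denotes a constant greater than $1$ that depends only on the family and on choices made once for it, never on $s$. It may change from one occurrence to the next. Constants written $c(n)$ may also depend on $n$.

\section{Periods as residues}\label{sec:periods}

In proving Theorem \ref{main} we may enlarge $K$ and remove finitely many points from $S$. We therefore assume that $T=\mathbb{G}_m^h$ and that $X\to S$ is polarized. We put $k=\min\{h,3\}$.

\subsection{Setting}

Let $A$ be a polarized abelian variety over a field $E$ of characteristic $0$, and let $\omega_1,\dots,\omega_{2g}$ be a basis of $H^1_{DR}(A/E)$. The polarization pulls the Poincar\'e bundle back to a line bundle $\mathcal{L}$ on $A\times A$. For $\alpha\in\End(A)$ put $\mathcal{L}_\alpha=(1\times\alpha)^*\mathcal{L}$. This bundle is trivial on both axes, so its de Rham Chern class has the form
\begin{equation}\label{chern}
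c_1(\mathcal{L}_\alpha)=\sum_{a,b}(M_\alpha)_{ab}\;p_1^*\omega_a\wedge p_2^*\omega_b
\end{equation}
for a matrix $M_\alpha$ over $E$. If $E\subset\C$ and $\gamma\in H_1(A(\C),\Z)$, let $\per(\gamma)$ be the column with entries $\frac1{\tpi}\int_\gamma\omega_a$. Integrating \eqref{chern} over $\gamma\times\gamma'$ gives Riemann's relation
\begin{equation}\label{riemann}
\tpi\,\per(\gamma)\T M_\alpha\per(\gamma')=\psi(\gamma,\alpha\gamma')\in\Z,
\end{equation}
where $\psi$ is, up to sign, the Riemann form. Hence $\alpha\mapsto M_\alpha$ is additive, and $M_1$ is alternating and invertible. Moreover $M_\alpha$ is a multiple of $M_1$ only if $\alpha\in\Z$, and it is alternating only if the Rosati involution fixes $\alpha$.

We apply this to the generic fiber of $X$ and shrink $S$. This gives a basis $\omega_1,\dots,\omega_{2g}$ of $H^1_{DR}(X/S)$ for which $M_1$ is the standard symplectic matrix $J$ on every fiber.

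Let $C$ be the smooth completion of $S'$. By Riemann--Roch there is a non-constant $u\in K(C)$ whose only pole is $s_0$, say of order $e$. After scaling $u$ we can write
\[
u=t^{-e},\qquad\widehat{\cO}_{C,s_0}=K[[t]],
\]
and we view $K(C)$ inside $K((t))$. We assume that $K$ contains the $e$-th roots of unity, and that $S$ is the full preimage under $u$ of an open subset of $\mathbb{A}^1\setminus\{0\}$ over which $u$ is \'etale. Put $\partial=d/du$.

\subsection{The period series}

Choose an affine open neighborhood $V\subset X'$ of the identity of $X'_{s_0}$ with an \'etale $S'$-morphism $(x_1,\dots,x_g):V\to\mathbb{A}^g_{S'}$. On the affine scheme $V_S=V\times_{S'}S$, each $\omega_a$ is represented by a closed relative $1$-form $\eta_a$.

For $1\le j\le k$ let $\iota_j:\spec K[z^{\pm1}]\to X'_{s_0}$ be the $j$-th factor of $T$, and let $O_j\subset K(z)$ be the coordinate ring of $\iota_j^{-1}(V)$. By Hensel's lemma, $\iota_j$ lifts uniquely to an $S'$-morphism
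\[
\phi_j:\spec O_j[[t]]\to V
\]
for which the $\phi_j^*x_i$ do not depend on $t$. Inverting $t$ gives a homomorphism $\phi_j^*:\cO(V_S)\to O_j((t))$. By \'etaleness, the series in its image are algebraic over $K(z,t)$. We define
\[
y_{aj}=\res_{z=0}\phi_j^*\eta_a\in K((t)),
\]
where differentials are taken with respect to $z$ and the residue is taken term by term in $t$. Let $y=(y_{aj})$ be the resulting $2g\times k$ matrix, with columns $y_1,\dots,y_k$.

\begin{lemma}\label{series}
After multiplying $z$, $t$ and $u$ by suitable constants, keeping $u=t^{-e}$, the following hold.
\begin{enumerate}
\item Each $\phi_j^*$ takes values in $K\otimes\cO_K((z))((t))$. In particular, $K\otimes\cO_K((t))$ contains $\cO(S)$ and the entries of $y$.
\item There is $0<\rho<1$ with the following property for every embedding $K\hookrightarrow\C$. The series $t$ is a holomorphic coordinate near a closed disc $\{|t|\le\rho\}\subset S'(\C)$, the matrix $y$ converges for $0<|t|\le\rho$, and there $y_j=\per(\gamma_j)$ for continuous families of loops $\gamma_1,\dots,\gamma_k$ that are linearly independent in homology.
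\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use Eisenstein's theorem: if $\sum_{m\ge0}f_mt^m\in K(z)[[t]]$ is algebraic over $K(z,t)$, there is a non-zero $p\in\cO_K[z]$ with $p^{m+1}f_m\in\cO_K[z]$ for all $m$. (The usual proof applies over $\cO_K[z]$: a shifted tail $f$ of the series satisfies an equation $p_0f=p_1+tH(t,f)$ with coefficients in $\cO_K[z]$ and $p_0\ne0$, which one solves recursively.)

Choose one $p$ that serves for the images, under all the $\phi_j^*$, of a finite set of generators of the $K$-algebra $\cO(V_S)$, after clearing powers of $t$. If $az^b$ is the lowest term of $p$, then $p(az)$ is $a^{b+1}$ times a unit of $\cO_K((z))$. So the substitution $(z,t)\mapsto(az,a^{b+1}t)$ gives (1). Rescaling $z$ does not affect residues.

(2) Take $\varepsilon$ so small that $\iota_j$ maps $\{0<|z|\le\varepsilon\}$ into $V$. By the implicit function theorem, $\phi_j$ is the Taylor expansion in $t$ of a holomorphic map defined near the compact set $\{|z|=\varepsilon,\ t=0\}$. For small $t$ let $\gamma_j$ be the loop $\phi_j(z,t)$, $|z|=\varepsilon$. Integration term by term gives $y_j=\per(\gamma_j)$.

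For independence, choose invariant $1$-forms on $X'$ near $s_0$ that restrict to the standard forms $dz_i/z_i$ on $T$. Their integrals over $\gamma_j$ tend to $\tpi\,\delta_{ij}$ as $t\to0$.
\end{proof}

\subsection{Points close to the degeneration}

Let $L/K$ be a finite extension, let $s\in S(L)$, and suppose that $\xi\in L$ satisfies $\xi^{-e}=u(s)$. Absolute values on $L$ are normalized to extend the usual ones on $\Q$.

\begin{defn}
A place $v$ of $L$ is \textbf{close} if $v$ is finite and $|\xi|_v<1$, or if $v$ is archimedean and $|\xi|_v<\rho$.
\end{defn}

At a close place, Lemma \ref{series} shows that $y$ and the expansions of all functions in $\cO(S)$ converge for $|t|=|\xi|_v$.

\begin{lemma}\label{close}
If $v$ is close, there is $\xi_v=\zeta\xi$, with $\zeta^e=1$, such that $f|_{t=\xi_v}=f(s)$ in $L_v$ for all $f\in\cO(S)$.
\end{lemma}

\begin{proof}
As $s_0$ is the only pole of $u$, the trace of $f$ from $K(C)$ to $K(u)$ is $\sum_{\zeta^e=1}f(\zeta t)$. Putting $t=\xi$ gives
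\[
\sum_{u(s')=u(s)}f(s')=\sum_{\zeta^e=1}f|_{t=\zeta\xi}.
\]
Both sides are sums of ring homomorphisms $\cO(S)\to\overline{L}_v$. By linear independence of characters, evaluation at $s$ occurs on the right.
\end{proof}

\section{Non-trivial global relations}\label{sec:relations}

We keep $s$, $\xi$ and $L$ as above, and assume that all endomorphisms of $X_s$ are defined over $L$. The matrices $M_\alpha$, for $\alpha\in\End(X_s)$, then have entries in $L$.

\subsection{Relations at finite places}

\begin{lemma}\label{finite}
We have $y\T Jy=0$. If $v$ is a close finite place, then $y(\xi_v)\T M_\alpha\,y(\xi_v)=0$ over $L_v$ for every $\alpha\in\End(X_s)$.
\end{lemma}

\begin{proof}
For a complete discretely valued field $E$, let $E\{\!\{z\}\!\}$ be the ring of series $\sum_{m\in\Z}a_mz^m$ whose coefficients $a_m\in E$ are bounded and tend to $0$ as $m\to-\infty$. It is again a complete discretely valued \emph{field} under the norm $\max|a_m|$; its residue field is the field of Laurent series over that of $E$.

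For the first assertion take $E=K((t))$, $A=X_E$ and $\alpha=1$. Then $E\{\!\{z\}\!\}=K((z))((t))$, so each $\phi_j$ is a point of $A$ over $E\{\!\{z\}\!\}$. For the second take $E=L_v$ and $A=X_s\otimes_LE$. Putting $t=\xi_v$ defines a homomorphism $K\otimes\cO_K((z))((t))\to E\{\!\{z\}\!\}$ that commutes with $d/dz$ and with residues. By Lemmas \ref{series}(1) and \ref{close}, it turns each $\phi_j$ into a point of $A$ over $E\{\!\{z\}\!\}$.

In both cases these points lie in the open subset $V_E\subset A$ induced by $V$, and we have to show that
\begin{equation}\label{goal}
\sum_{a,b}(M_\alpha)_{ab}\,\res(\phi_i^*\eta_a)\,\res(\phi_j^*\eta_b)=0\qquad(1\le i,j\le k).
\end{equation}
The pair $(\phi_i(z),\phi_j(w))$ is a point of $V_E\times V_E$ over the field $E\{\!\{z\}\!\}\{\!\{w\}\!\}$. It therefore lies in an affine open subset on which $\mathcal{L}_\alpha$ is trivial. On that subset the Chern class vanishes, so by \eqref{chern} the form $\sum(M_\alpha)_{ab}\,p_1^*\eta_a\wedge p_2^*\eta_b$ is exact. Its pullback to our point thus has the shape
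\[
\Bigl(\frac{\partial f_1}{\partial z}+\frac{\partial f_2}{\partial w}\Bigr)dz\wedge dw,\qquad f_1,f_2\in E\{\!\{z\}\!\}\{\!\{w\}\!\}.
\]
The coefficient of $z^{-1}w^{-1}dz\wedge dw$ here is zero, and it is the left side of \eqref{goal}.
\end{proof}

\subsection{One relation for all places}

Let $Y$ be a $2g\times k$ matrix of variables, with columns $Y_1,\dots,Y_k$. By Witt's theorem, the matrices of rank $k$ with $Y\T JY=0$ form one orbit under $\Sp_{2g}$. Its Zariski closure $Z$ is a geometrically irreducible cone defined over $\Q$, and
\[
\dim Z=2gk-\tbinom k2\le6g-3.
\]
By Lemmas \ref{series}(2) and \ref{finite}, the matrix $y$ lies on $Z$, and hence so do its values.

\begin{lemma}\label{relation}
If $X_s$ has unlikely endomorphisms, there is a homogeneous $Q\in L[Y]$ of degree at most $2[L:\Q]$, not identically zero on $Z$, such that $Q(y(\xi_v))=0$ at every close place $v$.
\end{lemma}

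\begin{proof}
Let $\mathcal{Q}$ be the additive group of functions on $Z$ generated by the quadratic forms $Q^\alpha_{ij}=Y_i\T M_\alpha Y_j$, with $\alpha\in\End(X_s)$. We first show that $\mathcal{Q}$ has rank at least $2$.

Suppose that $Q^\alpha_{ij}$ vanishes on $Z$ for some $i\ne j$. Then for every vector $x\neq0$ the linear form $x\T M_\alpha$ vanishes on the kernel of $x\T J$. So every non-zero row vector is an eigenvector of $M_\alpha J^{-1}$. This matrix is then scalar, and $\alpha\in\Z$. Similarly, if $Q^\alpha_{11}$ vanishes on $Z$, then $M_\alpha$ is alternating and the Rosati involution fixes $\alpha$. Finally, $Z$ is stable under scaling each column, so non-zero forms of different multidegrees are linearly independent. We thus find two independent elements of $\mathcal{Q}$ in each of the following cases, which cover all unlikely algebras:
\begin{itemize}
\item if $h\ge3$, take $Q^\alpha_{12}$ and $Q^\alpha_{13}$ with $\alpha\notin\Z$;
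\item if $\dim\End^0(X_s)\ge3$, take $Q^\alpha_{12}$ and $Q^\beta_{12}$ with $1,\alpha,\beta$ linearly independent;
\item if $\End^0(X_s)$ is imaginary quadratic, take $Q^\alpha_{12}$ and $Q^\alpha_{11}$ with $\alpha\notin\Z$.
\end{itemize}

At a close archimedean place $v$, Lemma \ref{series}(2) and \eqref{riemann} show that evaluation at $y(\xi_v)$ maps $\mathcal{Q}$ to $\frac1{\tpi}\Z$. So it kills some non-zero $Q_v\in\mathcal{Q}$. At the other archimedean places take any non-zero $Q_v\in\mathcal{Q}$. The product $Q=\prod_{v\mid\infty}Q_v$ is non-zero on $Z$, because $Z$ is geometrically irreducible. At a close finite place every factor vanishes, by Lemma \ref{finite}.
\end{proof}

\section{Two estimates}\label{sec:estimates}

The results of this section concern the family alone and do not involve $s$.

\subsection{Denominators of derivatives}

Put $\ell_m=\operatorname{lcm}(1,\dots,m)$ and $\ell_0=1$, so that $\ell_m\le c^m$. The \emph{length} of a polynomial over $\Z$ is the sum of the absolute values of its coefficients.

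\begin{lemma}\label{denominators}
There are a non-zero $q\in\Z[u]$, a matrix $\Theta$ over $\cO(S)$, and matrices $G_m$ over $\Z[u]$ with entries of degree at most $cm$ and length at most $c^m$, such that
\[
\ell_m\,q^m\,\frac{\partial^my}{m!}=G_m\Theta y\qquad(m\ge0).
\]
\end{lemma}

\begin{proof}
View the generic fiber of $X$ as a scheme over $\Q(u)$. Complete $\omega_1,\dots,\omega_{2g}$, by elements of $H^1_{DR}(X/S)$, to a $\Q(u)$-basis $\boldsymbol\omega$ of its first de Rham cohomology. Let $\Theta$ express $\boldsymbol\omega$ in terms of the $\omega_a$. For a suitable $q$, the generic fiber extends to a smooth proper scheme $\mathcal{X}$ over $\Lambda=\Z[u,1/q]$ with $H^1_{DR}(\mathcal{X}/\Lambda)$ free on $\boldsymbol\omega$. Let $\nabla$ be the Gauss--Manin derivative along $\partial$.

\begin{claim}
The operator $\ell_m\nabla^m/m!$ preserves $H^1_{DR}(\mathcal{X}/\Lambda)$.
\end{claim}

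To see this, cover $\mathcal{X}$ by affine open sets $U_i$ that are \'etale over $\mathbb{A}^g_\Lambda$. Let $\partial_i$ be the lift of $\partial$ to $U_i$ that kills the $g$ coordinates. The substitution $u\mapsto u+w$ extends along \'etale maps, so the coefficients of $\exp(w\partial_i)$ preserve regular functions and relative forms on every open subset of $U_i$.

A class is represented by a \v Cech--de Rham cocycle $(\beta_i,f_{ij})_{i<j}$, with $\beta_j-\beta_i=df_{ij}$. By the formula of Katz and Oda (\cite{KO}, \cite[\S3]{Kat}), $\nabla$ acts on cocycles by
\[
(\beta_i,\ f_{ij})\longmapsto\bigl(\partial_i\beta_i,\ \partial_if_{ij}+\langle\partial_j-\partial_i,\beta_j\rangle\bigr).
\]
Hence $\exp(w\nabla)$ sends the cocycle to $(\beta_i(w),f_{ij}(w))$, where $\beta_i(w)=\exp(w\partial_i)\beta_i$ and
\[
f_{ij}(w)=\exp(w\partial_i)\Bigl(f_{ij}+\int_0^w\exp(-w'\partial_i)\,\langle\partial_j-\partial_i,\beta_j(w')\rangle\,dw'\Bigr),
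\]
as one checks by differentiating in $w$. Denominators arise only from the single integration. So $\ell_m$ clears them from the coefficient of $w^m$, which proves the claim.

Now write $q^m\nabla^m\boldsymbol\omega=H_m\boldsymbol\omega$. Replacing $q$ by a power, we may assume that $H_1$ has entries in $\Z[u]$. The recursion
\[
H_{m+1}=qH_m'-mq'H_m+H_mH_1
\]
shows that $H_m$ has entries in $\Z[u]$, of degree at most $cm$ and length at most $c^mm!$. By the claim, $\ell_mH_m/m!$ has entries in $\Lambda\cap\Q[u]$. By Gauss's lemma, their denominators involve only primes dividing the content $a$ of $q$. These denominators also divide $m!$, so they divide $a^m$. Let $G_m$ consist of the first $2g$ rows of $a^m\ell_mH_m/m!$, replace $q$ by $aq$, and integrate over the loops $\gamma_j$.
\end{proof}

\subsection{Order of vanishing at the degeneration}

Let $R=\bigoplus_nR_n$ be the graded coordinate ring of $Z$ over $\Q$, and put $\mu_n=\dim R_n$. For each $n$ fix $\mu_n$ monomials in $Y$ that form a basis of $R_n$. Let $\mathcal{P}(n,N)$ be the space of linear combinations of these monomials whose coefficients are polynomials in $\Qbar[u]$ of degree less than $N$.

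\begin{lemma}\label{zero}
If $P\in\mathcal{P}(n,N)$ is non-zero, then $F=P(u,y)\in\Qbar((t))$ is non-zero and $\ord_tF\le e\mu_nN+c(n)$.
\end{lemma}

\begin{proof}
We work over $\C$. Let $\Gamma\subset\Sp_{2g}$ be the monodromy group of the family. By \cite[Theorem~1]{And92}, the identity component of its Zariski closure is normal in the derived generic Mumford--Tate group, which is $\Sp_{2g}$. The group $\Gamma$ is infinite, because the monodromy around the semiabelian degeneration $s_0$ is unipotent and non-trivial. So $\Gamma$ is Zariski dense in $\Sp_{2g}$.

On a small disc inside $\{0<|t|<\rho\}$, let $\Pi$ be the matrix whose columns are the period vectors of a symplectic basis of rational homology. By \eqref{riemann} its values are symplectic similitudes, so they preserve $Z$. We have $y=\Pi Y_0$ for a constant $Y_0\in Z$ of rank $k$, and $\Gamma Y_0$ is Zariski dense in $Z$.

Let $\mathcal{V}$ be the span of the functions $P(u,\Pi Y)$ with $Y\in Z(\C)$. It is non-zero because $P\ne0$. It is already spanned by the functions with $Y\in\Gamma Y_0$, which are the analytic continuations of $F$. Hence $F\ne0$. Since $P(u,\Pi Y)$ is a form of degree $n$ in $Y$, the space $\mathcal{V}$ is a $\Gamma$-equivariant quotient of the dual of $R_n\otimes\C$. So $\dim\mathcal{V}\le\mu_n$. By density, the action of $\Gamma$ on $\mathcal{V}$ extends to $\Sp_{2g}$, and so has determinant $1$.

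Let $W$ be the Wronskian, with respect to $\partial$, of a basis of $\mathcal{V}$ that contains $F$. It is non-zero, holomorphic and single-valued on $S(\C)$. The Gauss--Manin connection has regular singularities \cite[II.7.9]{Del}. That is, in sectors at each point of $C\setminus S$, the entries of $\Pi$ grow at most like a fixed power of a local parameter. So $W$ is a rational function on $C$.

Away from $s_0$, polynomials in $u$ are locally bounded, so the poles of $W$ there have total order at most $c(n)$. It follows that $\ord_tW\le c(n)$. At $s_0$, the column of $W$ formed from $F$ is $O(|t|^{\ord_tF})$, since $\partial=-e^{-1}t^{e+1}\,d/dt$. Every other column is $O(|t|^{-eN-c(n)})$. Thus $\ord_tW\ge\ord_tF-e\mu_nN-c(n)$, and the lemma follows.
\end{proof}

\section{Height bounds}\label{sec:heights}

We use Siegel's lemma in the following form \cite[\S2.9]{BG}. Consider $M$ homogeneous linear equations in $U>M$ unknowns over a number field $L$, whose coefficients have joint height at most $H$. Then there is a non-zero solution over $L$ of projective height at most $\frac{M}{U-M}(H+\log U)+O_L(1)$.

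\begin{proof}[Proof of Theorem \ref{main}]
Let $X_s$ have unlikely endomorphisms. Put $u_s=u(s)$ and $q_s=q(u_s)$. Discarding finitely many $s$, we assume $q_s\ne0$. Choose $\xi$ with $\xi^{-e}=u_s$. As $u$ is non-constant, $\hgt(s)\le c(\hgt(\xi)+1)$, so it is enough to bound $\hgt(\xi)$.

Let $L$ be the smallest extension of $K(s,\xi)$ over which all endomorphisms of $X_s$ are defined, and put $d=[L:\Q]$. The Galois group acts on $\End(X_s)$, a lattice of rank at most $4g^2$, through a finite group. The order of such a group is bounded in terms of $g$, so $d\le c[K(s):K]$.

Let $Q$ be given by Lemma \ref{relation}, and let $\delta\le2d$ be its degree. Put $n=\lambda d$ and $\mu=\mu_n$, where $\lambda$ is a large integer, independent of $s$, to be fixed at the end. The constants $c$ will not depend on $\lambda$. The ring $R_L=R\otimes L$ is a domain, and for large $m$ the function $\mu_m$ is a polynomial of degree $\dim Z-1\ge1$. Hence
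\begin{equation}\label{count}
r:=\dim_L(R_L/Q)_n=\mu_n-\mu_{n-\delta}\le\frac{c\mu}{\lambda},\qquad n\le c\mu,\qquad\mu\le cn^{6g-4}.
\end{equation}
In particular we may assume $r\le\mu/2$. Below, $N$ tends to infinity with $s$ and $\lambda$ fixed, and the terms $o(N)$ may depend on both.

\medskip\noindent\textbf{Step 1: The auxiliary polynomial.} In the notation of Lemma \ref{denominators}, put
\[
\Phi(w)=\sum_{m<N}\frac{\ell_N}{\ell_m}\,G_m(u_s)\,\Theta(s)\,w^m.
\]
We look for a non-zero $P\in\mathcal{P}(n,N)$, with coefficients in $L$, such that
\begin{equation}\label{system}
P\bigl(u_s+q_sw,\ \Phi(w)Y\bigr)=0\quad\text{in }(R_L/Q)[w]/(w^N).
\end{equation}
This is a system of $rN$ linear equations in $\mu N$ unknowns.

Write each product of $n$ entries of $\Theta(s)Y$ in a fixed basis of $(R_L/Q)_n$. This produces finitely many elements of $L$, which do not depend on $N$. Each coefficient of the system is a linear combination of them whose multipliers are integer polynomials in $u_s$. These polynomials have length at most $c^{nN}$. They have degree at most $cN$, whatever $n$ is, because $w^m$ occurs in $\Phi$ with degree at most $cm$ in $u_s$ and we work modulo $w^N$. So the system has height at most $cN(\hgt(\xi)+n)+o(N)$. By Siegel's lemma and \eqref{count}, it has a solution $P\ne0$ whose vector of coefficients satisfies
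\begin{equation}\label{upper}
\hgt(P)\le\frac{c}{\lambda}\,N\,(\hgt(\xi)+n)+o(N).
\end{equation}

\medskip\noindent\textbf{Step 2: Its zeros.} Put $F=P(u,y)$ and let $v$ be a close place. At $t=\xi_v$ the function $w=(u-u_s)/q_s$ is a local coordinate, and Lemmas \ref{close} and \ref{denominators} give the Taylor expansion
\[
\ell_N\,y\equiv\Phi(w)\,y(\xi_v)\pmod{w^N}.
\]
The point $y(\xi_v)$ lies on $Z$ and is a zero of $Q$, so it may be substituted for $Y$ in \eqref{system}. As $P$ is homogeneous in $Y$, we find that $F$ vanishes to order at least $N$ at $\xi_v$.

\medskip\noindent\textbf{Step 3: Its leading coefficient.} By Lemma \ref{zero} we can write $F=t^\tau F_0$ with
\[
F_0\in L[[t]],\qquad b:=F_0(0)\ne0,\qquad\tau\le e\mu N+c(n).
\]
Let $|P|_v$ be the largest absolute value of a coefficient of $P$. By Lemma \ref{series}(1), there is a fixed integer $a\ge1$ such that $ay$ has entries in $\cO_K((t))$.

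If $v$ is finite, the coefficients of $F_0$ are bounded by $|a|_v^{-n}|P|_v$. If $v$ is also close, we can divide $F_0$ by $(t-\xi_v)^N$, and the quotient obeys the same bound. So at every finite place
\[
|b|_v\le|a|_v^{-n}\,|P|_v\,\min\{1,|\xi|_v\}^N.
\]
If $v$ is archimedean, then $|F_0|\le\mu N\,c^n\rho^{-eN-\tau}|P|_v$ on the circle $|t|=\rho$. The maximum principle gives the same bound for $|b|_v$. If $v$ is also close, Jensen's inequality improves it by the factor $(|\xi|_v/\rho)^N$. So at every archimedean place
\[
|b|_v\le\exp\bigl(c\mu N+o(N)\bigr)\,|P|_v\,\min\{1,|\xi|_v\}^N.
\]

Take logarithms and sum over all $v$ with weights $[L_v:\Q_v]/d$. The product formula for $b$ and for $\xi$ gives
\[
N\hgt(\xi)\le\hgt(P)+c\mu N+o(N).
\]
Insert \eqref{upper}, divide by $N$, and let $N\to\infty$. Since $n\le c\mu$, we obtain
\[
\hgt(\xi)\le\frac c\lambda\,\hgt(\xi)+c\mu.
\]
Now fix $\lambda\ge2c$. Then $\hgt(\xi)\le2c\mu$, which by \eqref{count} is at most a constant times $d^{6g-4}$.
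\end{proof}

\begin{proof}[Proof of Theorem \ref{papas}]
It suffices to show that condition (i) forces unlikely endomorphisms. Suppose that $\End^0(X_s)$ is $\Q$, $\Q\times\Q$, or a real quadratic field. Then every $D_j$ is a totally real field, so $e_j$ divides $\dim X_j$, and (i) says that $h>2\dim X_j/e_j$ for some $j$. This gives $h\ge3$. It also excludes $\End^0(X_s)=\Q$, which would require $h>2g$. So Theorem \ref{main} applies, and we may take $C_2=6g-4$.
\end{proof}

\end{document}
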